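\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\DeclareMathOperator{\BO}{BO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tp}{top}
\newcommand{\cj}[2]{{}^{#1}{#2}}

\begin{document}

\title{Ordered free groups, eigenvalues, ping-pong and dense orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the automorphism group of a free group $F_n$, $n \ge 2$, has no dense orbit in the space of bi-orderings of $F_n$, in contrast with what is known for left-orderings. In fact $\Out(F_n)$ acts freely and properly discontinuously on a nonempty open set of bi-orderings: there is a consistent finite system of inequalities which contradicts its image under every non-inner automorphism. We also rule out dense orbits for every finitely generated bi-orderable group which maps onto $F_2$.
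\end{abstract}

\maketitle

\section{Introduction}

The left-orderings of a group form a compact space, and the bi-orderings form a closed subspace \cite{sikora}. The automorphisms of the group act on both, and the dynamics of these actions has become a standard part of the theory \cite{DNR, koberda, morris}. For the free group $F_n$, $n \ge 2$, the space of left-orderings is a Cantor set \cite{mccleary}, and the inner automorphisms already have a dense orbit in it \cite{clay, rivas}. Thus a single left-ordering displays, in its various bases, every finite pattern of signs which can occur in any left-ordering.

The space $\BO(F_n)$ of bi-orderings is less well understood. Dovhyi and Muliarchyk \cite{DM} proved that it too is a Cantor set, as conjectured in \cite{sikora}. Inner automorphisms act trivially on it, so the two-sided form of the dense orbit problem asks whether the whole group $\Aut(F_n)$ has a dense orbit in $\BO(F_n)$. We know of no earlier answer in any rank. The answer is negative.

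\begin{theorem}\label{dense}
For $n \ge 2$, no orbit of $\Aut(F_n)$ is dense in $\BO(F_n)$.
\end{theorem}

The same holds for many other groups. The next theorem applies to closed orientable surface groups of genus at least two, to nonabelian right-angled Artin groups, and to pure braid groups on three or more strands.

\begin{theorem}\label{general}
Suppose $G$ is a finitely generated bi-orderable group which maps onto $F_2$. Then $\BO(G)$ contains infinitely many pairwise disjoint, nonempty, $\Aut(G)$-invariant open sets.
\end{theorem}

For free groups much more is true. Minsky \cite{minsky} showed that $\Out(F_n)$ acts properly discontinuously on the open set of primitive-stable $\mathrm{PSL}_2(\mathbb{C})$ characters. There is also a domain of discontinuity among the bi-orderings.

\begin{theorem}\label{domain}
For $n \ge 2$, the group $\Out(F_n)$ acts freely and properly discontinuously on a nonempty invariant open subset of $\BO(F_n)$.
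\end{theorem}

This follows from our main theorem, which says that finitely many inequalities can single out a basis up to conjugation.

\begin{theorem}\label{main}
For each $n \ge 2$ there is a finite set $S \subset F_n$ with the following properties. Some bi-ordering of $F_n$ makes every element of $S$ positive. If $\phi$ is a non-inner automorphism of $F_n$, then no bi-ordering makes every element of $S \cup \phi(S)$ positive.
\end{theorem}

Two earlier ideas enter the proofs. The first is that an order-preserving automorphism scales the top Archimedean quotient of an ordered group by a positive number. Such eigenvalues obstruct invariant orderings in \cite{LRR, CR}, and inequalities which bound them occur in the study of varieties of lattice-ordered groups \cite{feil}. We show that finitely many strict inequalities can prescribe them exactly. The second is that ping-pong survives perturbation of a left-ordering with a central cofinal element, as in the work of Mann and Rivas \cite{MR} and of Malicet, Mann, Rivas and Triestino \cite{MMRT}. A free group has no centre, so we play ping-pong on the leading terms of large elements of a normal subgroup, where a suitable element acts as if it were central.

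Section 2 collects the facts about bi-orderings which we use. Section 3 treats eigenvalues and proves Theorems \ref{dense} and \ref{general}. In Section 4 we introduce a one-relator quotient of $F_n$ with few symmetries, and in Section 5 we make it act on the circle. Section 6 uses this action to force a specific subgroup to be convex, and Section 7 proves Theorems \ref{domain} and \ref{main}. The last section gives explicit examples.

\section{Bi-orderings}

A {\em bi-ordering} of a group $G$ is a strict total ordering which is invariant under left and right multiplication. The set $\BO(G)$ of bi-orderings is a Hausdorff space, with basic open sets
$$U(S) = \{ < \; | \; x > 1 \text{ for all } x \in S \}, \qquad S \subset G \text{ finite}.$$
For $\phi \in \Aut(G)$, define $<^\phi$ by declaring $x <^\phi y$ when $\phi(x) < \phi(y)$. This gives a right action of $\Out(G)$ by homeomorphisms. We write $\cj{g}{x} = gxg^{-1}$ and $|x|_< = \max(x, x^{-1})$, and $G'$ is the commutator subgroup. The plain symbol $|g|$ denotes word length in a free group.

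A subgroup is {\em convex} if it contains everything lying between two of its elements. The convex subgroups of a bi-ordered group form a chain. For $x > 1$ put
$$C^x = \{ y \; | \; |y|_< < x^k \text{ for some } k \ge 1\}, \qquad C_x = \{ y \; | \; |y|_<^k < x \text{ for all } k \ge 1\}.$$
These are the smallest convex subgroup containing $x$ and the largest one not containing it. The following is classical; see \cite{DNR}.

\begin{theorem}[H\"older]\label{holder}
There is a nondecreasing homomorphism $\tau_x : C^x \to \R$ with kernel $C_x$. It is unique up to multiplication by a positive number.
\end{theorem}

All the orderings we construct come from the usual lexicographic recipe.

\begin{lemma}\label{lex}
Let $G = G_0 \supset G_1 \supset \cdots \supset G_k = 1$ be normal subgroups of $G$. Suppose each $G_i/G_{i+1}$ has a bi-ordering invariant under conjugation by $G$. Then $G$ has a bi-ordering in which every $G_i$ is convex and which induces the given orderings.
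\end{lemma}

\begin{proof}
Call $x \in G_i \setminus G_{i+1}$ positive if its image in $G_i/G_{i+1}$ is positive. The positive elements are closed under products and conjugation, and include exactly one of $x, x^{-1}$ for each $x \ne 1$.
\end{proof}

The {\em leading term} of $x > 1$ is the coset $[x] = xC_x$. These cosets are intervals which partition the positive elements. They therefore form a totally ordered set $\Omega$, on which $G$ acts by the order-preserving maps $g[x] = [\cj{g}{x}]$.

\begin{lemma}\label{leading}
Let $x > 1$. If $x^2 < y$, then $[x] < [y]$. If $g \in C^x$, then $g$ fixes every $\omega \in \Omega$ with $\omega \ge [x]$.
\end{lemma}

\begin{proof}
Every element of $xC_x$ is less than $x^2$, which gives the first statement. If $[y] \ge [x]$, then $g \in C^x \subset C^y$. Since $C^y/C_y$ is abelian, $\cj{g}{y} \in yC_y$.
\end{proof}

\section{Eigenvalues}

Let $N$ be a normal subgroup of a bi-ordered group $G$. Call $w \in N$ {\em dominant} in $N$ if $w > 1$ and $N \subset C^w$. In that case $C^w$ is the smallest convex subgroup containing $N$, so $C^w$ and $C_w$ are normal in $G$. By uniqueness in Theorem \ref{holder}, there is a homomorphism $\lambda$ from $G$ to the multiplicative group $\R_+$ of positive reals with
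$$\tau_w(\cj{g}{x}) = \lambda(g)\,\tau_w(x), \qquad g \in G, \; x \in C^w.$$
It depends only on $C^w$, and we call it the {\em eigenvalue on $N$}. The {\em eigenvalue of the ordering}, written $\lambda_<$, is the eigenvalue on $G'$. It is defined when $G'$ has a dominant element. Since $G'$ is characteristic,
\begin{equation}\label{natural}
\lambda_{<^\phi} = \lambda_< \circ \phi .
\end{equation}

\begin{lemma}\label{open}
Suppose $G$ is finitely generated, $N$ is the normal closure of a finite set $R$, and $w \in N$. The bi-orderings in which $w$ is dominant in $N$ form an open set. On this set, the value at each $g \in G$ of the eigenvalue on $N$ is continuous.
\end{lemma}

\begin{proof}
If $w$ is dominant, then for some $k$ we have
$$1 < w, \qquad w^{-k} < r < w^k, \qquad \cj{s}{w} < w^k,$$
for all $r \in R$ and all $s$ in a finite symmetric generating set. Conversely, these inequalities imply that $C^w$ is normal and contains $R$, so that $w$ is dominant. This proves openness.

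Let $p, q$ be positive integers. If $\lambda(g) > p/q$, then $\cj{g}{w}^q > w^p$. In any ordering where $w$ is dominant and this inequality holds, $\lambda(g) \ge p/q$. The same applies to upper bounds, and continuity follows.
\end{proof}

\begin{lemma}\label{tau}
For $n \ge 2$ and any homomorphism $\lambda : F_n \to \R_+$, there is a nonzero homomorphism $\tau : F_n' \to \R$ with $\tau(\cj{g}{x}) = \lambda(g)\tau(x)$.
\end{lemma}

\begin{proof}
If $\lambda$ is trivial, use a nonzero homomorphism on the free abelian group $F_n'/[F_n, F_n']$. Otherwise, let each generator $s$ act on $\R$ by an affine map of slope $\lambda(s)$. Arrange that one generator of slope different from $1$ fixes $0$, while another generator moves $0$. The image is nonabelian, and $F_n'$ acts by translations. Let $\tau(x)$ be the amount by which $x$ translates.
\end{proof}

One might expect that finitely many strict inequalities can only approximate an eigenvalue. However, normal subgroups with different eigenvalues cannot have dominant elements of comparable size. This turns inequalities into equations.

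\begin{proposition}\label{rigid}
Let $G$ be finitely generated and bi-orderable, and let $\pi : G \to F_n$ be onto, with $n \ge 2$. Suppose the values of $\lambda : F_n \to \R_+$ are algebraic numbers. Then there is a nonempty open set of bi-orderings of $G$, all of which have eigenvalue exactly $\lambda\pi$.
\end{proposition}

\begin{proof}
Choose a homomorphism $\mu : F_n \to \R_+$ which takes a transcendental value. Let $\tau$ and $\sigma$ be given by Lemma \ref{tau} for $\lambda$ and $\mu$. We compose all four maps with $\pi$ without changing their names, so that $\tau$ and $\sigma$ are defined on $\pi^{-1}(F_n')$. Both are nonzero on $G'$. A group is not the union of two proper subgroups, so there is $w \in G'$ with $\tau(w) > 0$ and $\sigma(w) \ne 0$.

Let $g_1, \dots, g_k$ generate $G$, and let $p_i(X) = \sum_j p_{ij}X^j$ be a nonzero integer polynomial with root $\lambda(g_i)$. Put
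$$r_i = \prod_j \big(\cj{g_i^j}{w}\big)^{p_{ij}},$$
and let $N \subset G'$ be the normal closure of the $r_i$. Then $\tau(r_i) = p_i(\lambda(g_i))\tau(w) = 0$, so $N \subset \ker\tau$. Also $\sigma(r_i) = p_i(\mu(g_i))\sigma(w)$, and some $\mu(g_i)$ is transcendental. Hence there is $r \in N$ with $\sigma(r) > 0$.

Apply Lemma \ref{lex} to the series
$$G \supset \pi^{-1}(F_n') \supset \ker\tau \supset \ker\tau \cap \ker\sigma \supset 1 .$$
Order the first quotient $\Z^n$ in any way, the second by $\tau$, the third by $\sigma$, and the last by restricting a bi-ordering of $G$. In the resulting ordering, $w$ is dominant in $G'$ with eigenvalue $\lambda$, and $r$ is dominant in $N$ with eigenvalue $\mu \ne \lambda$.

By Lemma \ref{open}, in every sufficiently close ordering $<$ the elements $w$ and $r$ are still dominant, and the two eigenvalues still differ. Thus $C^r \ne C^w$. As $r \in G' \subset C^w$, it follows that $N \subset C^r \subset C_w$. Therefore
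$$0 = \tau_w(r_i) = p_i(\lambda_<(g_i))\,\tau_w(w).$$
So $\lambda_<(g_i)$ is a root of $p_i$ close to $\lambda(g_i)$. On a small enough neighbourhood it equals $\lambda(g_i)$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{dense} and \ref{general}]
For a prime $p$, let $U_p$ be the interior of the set of bi-orderings of $G$ whose eigenvalue is defined and has image $p^{\Z}$. These open sets are pairwise disjoint. They are invariant by \eqref{natural} and nonempty by Proposition \ref{rigid}. An orbit meets at most one of them, so no orbit is dense. Theorem \ref{dense} is the case $G = F_n$.
\end{proof}

The hypothesis of Proposition \ref{rigid} cannot be weakened.

\begin{proposition}
If $\lambda : F_n \to \R_+$ takes a transcendental value, then the set of bi-orderings of $F_n$ with eigenvalue $\lambda$ has empty interior.
\end{proposition}

\begin{proof}
Let $<$ be such an ordering, let $w$ be dominant in $F_n'$, and let $\lambda(g)$ be transcendental. As $C^w$ contains $F_n'$, it is the normal closure of a finite set. So the values of $\lambda$ and $\tau_w$ lie in a finitely generated field $E \subset \R$. Choose a transcendence basis of $E$ containing $\lambda(g)$, and a primitive element over it. Move the basis slightly, keeping it algebraically independent and changing $\lambda(g)$. The primitive element is a simple real root of its minimal polynomial, so it moves continuously with the basis.

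We obtain embeddings $j : E \to \R$ which tend pointwise to the inclusion, are positive on $\lambda(F_n)$, and move $\lambda(g)$. Reorder $C^w/C_w$ by $j\tau_w$, keeping the orderings of $F_n/C^w$ and $C_w$. The resulting bi-orderings tend to $<$ and have eigenvalues $j\lambda \ne \lambda$.
\end{proof}

\section{A one-relator group}

Eigenvalues will suffice for Theorem \ref{main} when $n = 2$. In higher rank there are non-inner automorphisms which act trivially on homology, and \eqref{natural} cannot detect them. In this section and the next two we assume $n \ge 3$.

Put $m = n-1$, let $A$ be free on $a_1, \dots, a_m$, and write $F = F_n = A * \langle t \rangle$. Let $\A = \{a_1^{\pm1}, \dots, a_m^{\pm1}\}$. A {\em letter} is an element of $\A \cup \{t^{\pm 1}\}$.

Consider the directed graph on $\A$ with an edge from $x$ to $y$ whenever $y \ne x^{-1}$. It is connected, and every vertex has $2m-1$ incoming and $2m-1$ outgoing edges. An Euler circuit spells a cyclically reduced word $e$ in which, read cyclically, each reduced word of length two in $A$ occurs exactly once. Every element of $\A$ occurs $2m-1$ times, so $e \in A'$.

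Obtain $u$ from $e$ by replacing one occurrence of $a_1$ by $a_1^2$. Obtain $v$ from $e$ by replacing one occurrence of $a_2$ by $a_2^2$. Then $u$ and $v$ are cyclically reduced and homologous to $a_1$ and $a_2$. In particular neither is a proper power, and no two of $u, u^{-1}, v, v^{-1}$ are conjugate. Set
$$z = tut^{-1}v^{-1}, \qquad H = \langle A, t \; | \; tut^{-1} = v \rangle.$$
Let $K$ be the normal closure in $F$ of the commutators
$$k_s = s^{-1}z^{-1}sz, \qquad s \text{ a letter},$$
and let $Q = F/K$. Then $z$ is central in $Q$, and $Q/\langle z \rangle = H$. The exponent sum of $a_1$ in $z$ is $1$, so $Q \cong H \times \Z$, with $z$ generating the second factor.

A group is {\em parafree} if it is residually nilpotent and has the same quotients by the terms of its lower central series as some free group. We use the following case of a theorem of Jaikin-Zapirain and Morales \cite{JM}.

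\begin{theorem}\label{parafree}
Let $u,v$ be nontrivial elements of a finitely generated free group $A$, not both proper powers, such that $uv^{-1}$ is primitive in $A/A'$. If $u$ survives in some finite nilpotent quotient of $\langle A, t \; | \; tut^{-1} = v \rangle$, then that group is parafree.
\end{theorem}

\begin{lemma}\label{Q}
The group $Q$ is nonabelian, bi-orderable and Hopfian, with centre $\langle z \rangle$. If $\phi \in \Aut(F)$ and one of $K$, $\phi(K)$ contains the other, then $\phi(K) = K$ and $\phi(z)$ is conjugate to $z^{\pm1}$.
\end{lemma}

\begin{proof}
The element $u$ survives under the map $H \to \Z/2$ which sends every generator to $1$. So Theorem \ref{parafree} applies, and the lower central quotients $H/\gamma_c H$ are free nilpotent of rank $m \ge 2$. The centre of a free nilpotent group of this rank is the last nontrivial term of its lower central series. Hence a central element of $H$ lies in every $\gamma_c H$, and is trivial. Moreover $Q$ is finitely generated and residually torsion-free nilpotent. It is therefore bi-orderable, residually finite and Hopfian.

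If $K$ and $\phi(K)$ are nested, then one of $F/K$, $F/\phi(K)$ projects onto the other. Both are isomorphic to $Q$, so $\phi(K) = K$. Then $\phi$ preserves the preimage of the centre of $Q$, which is the normal closure of $z$. By a theorem of Magnus \cite[II.5]{LS}, two elements of a free group with the same normal closure are conjugate up to inversion.
\end{proof}

Let $\Gamma \subset \Out(F)$ consist of the classes of automorphisms sending $z$ to a conjugate of $z^{\pm1}$. For $k, l \in \Z$, let $\theta_{k,l}$ fix $A$ pointwise and send $t$ to $v^k t u^l$. These automorphisms form a group, whose image in $\Out(F)$ lies in $\Gamma$.

\begin{proposition}\label{twists}
The classes of the $\theta_{k,l}$ form a subgroup of finite index in $\Gamma$.
\end{proposition}

\begin{proof}
We recall Whitehead's method \cite[I.4]{LS}. The Whitehead graph of a cyclic word has the letters as vertices, and an edge joining $x$ to $y^{-1}$ for each occurrence of $xy$. Let $W$ be a set of letters containing $a$ but not $a^{-1}$. The automorphism $(W,a)$ fixes $a$, and sends any other generator $x$ to $a^{-\epsilon}xa^{\eta}$. Here $\epsilon = 1$ if $x^{-1} \in W$, $\eta = 1$ if $x \in W$, and they are $0$ otherwise. It changes the cyclic length of the word by
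$$(\text{number of edges leaving } W) - \deg(a).$$
By peak reduction, an automorphism which preserves the cyclic length of $z$ is a product of such automorphisms and of signed permutations of the generators, along which the cyclic length never exceeds $|z|$. The permutations normalize the set of all $(W,a)$, so they can be collected into one, applied last.

Let $\Theta$ be the group of automorphisms which fix $A$ pointwise and send $t$ to $ptq$ with $p, q \in A$. Call a cyclic word {\em standard} if it is $tu't^{-1}v'^{-1}$, where $u', v'$ are cyclic permutations of $u, v$. We claim that if $(W,a)$ does not lengthen a standard word, then it belongs to $\Theta$ up to an inner automorphism, and the image word is standard.

In the union of the Whitehead graphs of $u$ and $v$, any two distinct elements of $\A$ are joined by four edges. There are two further edges, from $a_1$ to $a_1^{-1}$ and from $a_2$ to $a_2^{-1}$. The graph of a standard word is obtained by subdividing one edge with the vertex $t$ and another with $t^{-1}$. So if $W \cap \A$ has $j$ elements, at least $4j(2m-j)$ edges leave $W$.

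If $a = t^{\pm1}$, then $\deg(a) = 2$, which forces $j = 0$ or $2m$. Then $(W,a)$ is trivial or inner. If $a \in \A$, then $\deg(a) \le 8m - 3$. For $2 \le j \le 2m-2$ we have
$$4j(2m-j) \ge 16m - 16 > 8m-3,$$
so $W \cap \A$ is $\{a\}$ or $\A \setminus \{a^{-1}\}$. In both cases $(W,a)$ lies in $\Theta$ up to an inner automorphism. The image word is then conjugate to
$$t\,(qu'q^{-1})\,t^{-1}\,(p^{-1}v'p)^{-1}.$$
Its cyclic length is at most $|z|$ only if both bracketed elements are cyclically reduced. This proves the claim.

It follows that every element of $\Gamma$ is represented by an element of $\Theta$ followed by a signed permutation. Hence the image of $\Theta$ meets $\Gamma$ in a subgroup of finite index. Finally, suppose $t \mapsto ptq$ sends $z$ to a conjugate of $z^{\pm1}$. Comparing cyclic words gives $quq^{-1} = u^{\pm1}$ and $p^{-1}vp = v^{\pm1}$. The sign must be positive, and so $q \in \langle u \rangle$ and $p \in \langle v \rangle$.
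\end{proof}

\section{Ping-pong}

Suppose $H$ acts on a set $\Sigma$, and that subsets $D_s \subset \Sigma$ are given for $s \in \A$. For a nonempty reduced word $w = s_1 \cdots s_k$ in $A$, put $D_w = s_1 \cdots s_{k-1}D_{s_k}$. We call the $D_s$ a {\em table} if
\begin{itemize}
\item[(i)] they are pairwise disjoint and do not cover $\Sigma$;
\item[(ii)] $sD_{s'} \subset D_s$ whenever $s' \ne s^{-1}$;
\item[(iii)] $tD_u \cup D_v = \Sigma$.
\end{itemize}
There are only finitely many conditions here, which is what matters later.

\begin{lemma}\label{pingpong}
If there is a table, then no element of $H \setminus A$ fixes a point outside $\bigcup D_s$, and the action of $H$ is faithful.
\end{lemma}

\begin{proof}
For an infinite reduced word $\xi$ in $A$, let $Z_\xi$ be the intersection of the sets $D_w$ over the nonempty prefixes $w$ of $\xi$. This intersection is decreasing by (ii). By (i), distinct words give disjoint sets. For $b \in A$ we have $bD_w = D_{bw}$ when $|w| > |b|$, and so $bZ_\xi = Z_{b\xi}$.

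Write $Z_u$ and $Z_v$ for the sets belonging to $uuu\cdots$ and $vvv\cdots$. Thus $Z_u = \bigcap_{k \ge 0} u^kD_u$, and likewise for $v$. These two infinite words lie in different $A$-orbits, and their stabilizers are $\langle u \rangle$ and $\langle v \rangle$. Hence $bZ_u$ always misses $Z_v$, and it misses $Z_u$ unless $b \in \langle u \rangle$. The same holds with $u$ and $v$ exchanged.

If $x \notin Z_u$, then $u^{-k}x \notin D_u$ for all large $k$. By (iii), $v^{-k}tx = tu^{-k}x$ then lies in $D_v$ for all large $k$, so $tx \in Z_v$. We have shown that
$$t(\Sigma \setminus Z_u) \subset Z_v, \qquad \text{or equivalently} \qquad t^{-1}(\Sigma \setminus Z_v) \subset Z_u.$$

An element $g \in H \setminus A$ can be written $b_0t^{\epsilon_1}b_1 \cdots t^{\epsilon_k}b_k$, with $k \ge 1$, $\epsilon_i = \pm1$ and $b_i \in A$. We may assume there is no subword $tbt^{-1}$ with $b \in \langle u \rangle$, and none $t^{-1}bt$ with $b \in \langle v \rangle$. Let $o \notin \bigcup D_s$. Then neither $o$ nor $b_ko$ lies in any $Z_\xi$. Apply the word to $o$ from right to left. By the previous two paragraphs, the point lies in $Z_v$ after each $t$, and in $Z_u$ after each $t^{-1}$. So $go$ lies in some $Z_\xi$, and $go \ne o$.

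The kernel of the action is therefore a normal subgroup of $H$ inside $A$. If $b$ belongs to it, then $tbt^{-1}$ and $t^{-1}bt$ lie in $A$. Britton's lemma gives $b \in \langle u \rangle \cap \langle v \rangle = 1$.
\end{proof}

\begin{proposition}\label{model}
The group $H$ has an orientation-preserving action on the circle with a table consisting of open arcs. The endpoints of these arcs lie in one or two orbits, on which $H$ acts freely.
\end{proposition}

\begin{proof}
Take a complete oriented hyperbolic surface with free fundamental group of rank $m$, with no cusps, and with one or two funnels according to the parity of $m$. Mark a point on each ideal boundary circle. Cut the surface into a disk along $m$ disjoint arcs. Slide their ends to the marked points, preserving their order, and straighten them to disjoint geodesics. Identify the fundamental group with $A$ by means of the dual basis.

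A lift of the disk has $2m$ geodesic sides. These cut off disjoint open arcs $D_s$ of the circle at infinity, and $s$ carries the complement of $\overline{D_{s^{-1}}}$ onto $D_s$. So (i) and (ii) hold. The endpoints lie in one or two $A$-orbits. They are outside the limit set, so $A$ acts freely on these orbits.

The attracting fixed points $u^+ \in D_u$ and $v^+ \in D_v$ lie in different $A$-orbits, with stabilizers $\langle u \rangle$ and $\langle v \rangle$. Neither orbit contains the repelling point of $u$ or of $v$. Blow up both orbits by Denjoy's construction, so that $u^+$ and $v^+$ become closed arcs $I_u \subset D_u$ and $I_v \subset D_v$. We are free to choose the action of $u$ on $I_u$ and of $v$ on $I_v$. Give each a single interior fixed point, which is repelling.

Now $u$ has a single fixed point, which is repelling, both in the interior of $I_u$ and in the complement of $I_u$. The same is true of $v$ and $I_v$. So there is an orientation-preserving homeomorphism $t$ which conjugates $u$ to $v$ and carries the complement of $I_u$ onto the interior of $I_v$. This defines an action of $H$. Condition (iii) holds because $tI_u \cup I_v$ is the whole circle. By Lemma \ref{pingpong}, the stabilizer of an endpoint of some $D_s$ lies in $A$, and so is trivial.
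\end{proof}

Identify this circle with $\R/\Z$. Lift the generators of $F$ to homeomorphisms of $\R$ which move every point to the right. Then $z$ acts as an integer translation. Its exponent sums in $a_1$ and $a_2$ are $1$ and $-1$. After increasing the lift of one of these two generators by an integer, we may therefore assume
$$zp = p + 1, \qquad p \in \R.$$
This is an action of $Q$ on $\R$, which we fix from now on. Let $X \subset \R$ be the preimage of the $H$-orbits of the endpoints. It is a disjoint union of free orbits $Qp_i$, $i \in I$, where $I = \{1\}$ or $\{1,2\}$.

\section{Convexity}

We first build a bi-ordering of $F$ in which conjugates of certain elements of $K$ are arranged like the points of $X$. We then show that finitely many of the resulting inequalities force $K$ to be convex.

Let $M$ be the free abelian group with basis $\{\delta_p \; | \; p \in \R\}$, with the action $g\delta_p = \delta_{gp}$. For nonzero $y \in M$, let $\tp(y)$ be the largest point of its support. Call $y$ positive if its coefficient at that point is positive. This ordering of $M$ is $F$-invariant.

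Put $y_1 = t$ and $y_2 = a_1$. Define $d : F \to M$ by the rule $d(gh) = d(g) + g\,d(h)$, with $d(y_i) = \delta_{p_i}$ for $i \in I$ and $d = 0$ on the remaining generators. As $K$ acts trivially on $M$, the restriction of $d$ to $K$ is a homomorphism, and $d(\cj{g}{k}) = g\,d(k)$ for $k \in K$.

\begin{lemma}\label{markers}
For each $p \in X$ there is $c \in K$ with $d(c) > 0$ and $\tp d(c) = p$.
\end{lemma}

\begin{proof}
Since we may conjugate and invert $c$, it suffices to find, for each $i \in I$, an element $c \in K$ with $d(c) \ne 0$ and $\tp d(c) \in Qp_i$. Let $x = y_i^Na_2y_i^{-N}$, with $N \ge 1$. Then
$$d(x) = (1-x)\,d(y_i^N), \qquad \tp d(y_i^N) = y_i^{N-1}p_i .$$
The element $x$ is nontrivial in $Q$, so it moves this last point. Hence $\tp d(x)$ lies in $Qp_i$ and is at least $y_i^{N-1}p_i$, which tends to infinity with $N$. For $c = xzx^{-1}z^{-1} \in K$ we have
$$d(c) = (1-z)\,d(x) + (x-1)\,d(z).$$
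The displacement of $x$ is bounded independently of $N$, because $x$ is conjugate to $a_2$ by a map commuting with integer translations. So the support of the second summand stays bounded. For large $N$ it follows that $\tp d(c) = \tp d(x) + 1 \in Qp_i$.
\end{proof}

Choose $q_1 \in Qp_1$ to the right of the supports of all the $d(k_s)$. If $2 \in I$, choose $q_2 \in Qp_2$ with $q_1 < q_2 < q_1 + 1$. Let $c_i \in K$ be given by Lemma \ref{markers} for $q_i$.

We also need an affine action of $F$. Let $a_1$ act by $p \mapsto 2p$, let $a_2$ act by $p \mapsto 2p+1$, and let the other $a_i$ act trivially. Then $u$ and $v$ both have slope $2$. Let $t$ be the translation carrying the fixed point of $u$ to that of $v$, so that $z$ acts trivially. As in Lemma \ref{tau}, the translation part is a nonzero homomorphism $\tau : F' \to \R$, and it vanishes on $K$.

Let $<_0$ be the bi-ordering given by Lemma \ref{lex} for the series
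$$F \supset F' \supset \ker\tau \supset K \supset \ker(d|_K) \supset 1.$$
Here $F/F'$ is ordered in any way, and $F'/\ker\tau$ by $\tau$. We order $\ker\tau/K$ by restricting a bi-ordering of $Q$, the next quotient by $d$, and the last by restricting a bi-ordering of $F$. The eigenvalue of $<_0$ is the slope of the affine action. In particular its value at $v$ is $2$.

For an integer $L$, let $V_L$ be the set of bi-orderings which satisfy
\begin{itemize}
\item[(a)] $c_i > 1$ for $i \in I$, and $c_1^{-1} < k_s < c_1$ for every letter $s$;
\item[(b)] $(\cj{g}{c_i})^2 < \cj{h}{c_j}$ whenever $|g|, |h| \le L$ and $gq_i < hq_j$.
\end{itemize}
Here $gq_i$ refers to the action fixed in Section 5. These are finitely many strict inequalities, and comparison of tops shows that $<_0$ satisfies them. So $V_L$ is an open neighbourhood of $<_0$.

One more definition is needed. Given a bi-ordering of $F$, write $g \preceq h$ if $g[x] \le h[x]$ in $\Omega$ for all sufficiently large $x \in K$. This relation is transitive and invariant under left multiplication. By Lemma \ref{leading}, it depends only on the images of $g$ and $h$ in $Q$.

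\begin{theorem}\label{convex}
There are positive integers $L$ and $B$ such that, for every bi-ordering in $V_L$:
\begin{itemize}
\item[(1)] $K$ is convex;
\item[(2)] $z^{-B|g|} \preceq g \preceq z^{B|g|}$ for all $g \in F$;
\item[(3)] $z^j \preceq z^{j'}$ only if $j \le j'$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose an integer $J$ such that every letter moves every point of $\R$ by less than $J$, and put $B = J+1$. The lower bounds imposed on $L$ below do not depend on the ordering. Fix an ordering in $V_L$, and put $\omega_i = [c_i] \in \Omega$.

For $L$ large, (b) gives $c_1^2 < \cj{z}{c_1}$. Together with Lemma \ref{leading}, it also gives
\begin{equation}\label{start}
\omega_1 \le \omega_i < z\omega_1, \qquad \omega_1 < sz^J\omega_1 < z^{2J}\omega_1
\end{equation}
for all $i \in I$ and all letters $s$. Let $\Omega'$ be the union of the intervals $[z^j\omega_1, z^{j+1}\omega_1)$, $j \in \Z$. Note that $z\omega > \omega$ for every $\omega \in \Omega'$.

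\medskip

\noindent {\em An action of $Q$ on $\Omega'$.} By (a) and Lemma \ref{leading}, $k_s$ fixes every $\omega \ge \omega_1$. Since $sz = zsk_s$, we have $sz\omega = zs\omega$ for these $\omega$. Suppose $z^{J+j}\omega_1 \le \omega < z^{J+j+1}\omega_1$ with $j \ge 0$. Then \eqref{start} gives
$$z^j\omega_1 < z^jsz^J\omega_1 \le s\omega < z^{j+1}sz^J\omega_1 < z^{2J+j+1}\omega_1,$$
and so $z^{-B}\omega < s\omega < z^B\omega$. By induction on $|g|$, it follows that
\begin{equation}\label{high}
gz\omega = zg\omega, \qquad z^{-B|g|}\omega \le g\omega \le z^{B|g|}\omega
\end{equation}
for every $g \in F$ and every $\omega \in \Omega'$ with $\omega \ge z^{B|g|}\omega_1$. We may therefore define
$$g * \omega = z^{-j}gz^j\omega, \qquad \omega \in \Omega',$$
for any $j$ with $z^j\omega \ge z^{B|g|}\omega_1$; the value does not depend on $j$. This is an order-preserving action of $F$ on $\Omega'$. In it, $z$ acts as before and commutes with every element. So it is an action of $Q$. It induces an action of $H$ on the circularly ordered set $\Sigma = \Omega'/\langle z \rangle$.

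\medskip

\noindent {\em This action is faithful.} The orbits $Qq_i$ are free and disjoint, so there is a $Q$-equivariant map
$$f : X \to \Omega', \qquad f(gq_i) = g * \omega_i .$$
Let $Y \subset \R/\Z$ be the finite set of endpoints of the arcs $D_s$, $sD_{s'}$, $tD_u$ and $D_v$ of Proposition \ref{model}. Write each lift of a point of $Y$ to $[0,2]$ in the form $gq_i$, with $g \in F$. Let $\ell$ bound the lengths of the elements $g$ used. For these elements,
$$z^{B\ell}f(gq_i) = gz^{B\ell}\omega_i, \qquad gz^{B\ell}q_i = gq_i + B\ell .$$
If $L \ge \ell + B\ell|z|$, then (b) shows that $f$ is strictly increasing on the lifts in $[0,2]$. By equivariance under $z$, it is strictly increasing on all lifts of points of $Y$. So $f$ induces an $H$-equivariant map $X/\Z \to \Sigma$ which is injective on $Y$ and preserves its circular order.

Let $D_s^*$ be the open arc of $\Sigma$ between the images of the endpoints of $D_s$. By equivariance, $gD_s^*$ is the open arc between the images of the endpoints of $gD_s$. Disjointness, inclusion and covering for arcs with endpoints in $Y$ follow from the circular order of $Y$. So does the fact that an endpoint of one of the $D_s$ belongs to none of them. Thus the $D_s^*$ form a table, and $H$ acts faithfully on $\Sigma$ by Lemma \ref{pingpong}. No nonzero power of $z$ fixes a point of $\Omega'$, so the kernel of the action $*$ of $F$ is exactly $K$.

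\medskip

\noindent {\em Conclusion.} Let $C$ be the increasing union of the convex subgroups $C^{x_j}$, where $x_j = \cj{z^j}{c_1}$ and $j \ge 0$. If $g \in C$ and $\omega \in \Omega'$, then $g$ fixes $z^j\omega$ for all large $j$, by Lemma \ref{leading}. So $g * \omega = \omega$, and $C \subset K$. On the other hand $C$ contains every $k_s$, by (a). It is also normal, because \eqref{high} gives $s[x_j] \le [x_{j+B}]$ for every letter $s$ and all $j \ge B$. Hence $K = C$, which proves (1).

Since $x_j^2 < x_{j+1}$, the $x_j$ are cofinal in $K$. So the leading terms of sufficiently large elements of $K$ form a final segment of $\Omega'$. Now (2) follows from \eqref{high}, and (3) from $z\omega > \omega$.
\end{proof}

\section{Wandering orderings}

We now prove Theorem \ref{main}, in the following equivalent form. The equivalence holds because $<^\phi$ lies in $U(S)$ exactly when $<$ lies in $U(\phi(S))$.

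\begin{theorem}\label{wander}
For $n \ge 2$ there is a nonempty open set $U \subset \BO(F_n)$ such that, whenever $<$ and $<^\phi$ both lie in $U$, the automorphism $\phi$ is inner.
\end{theorem}

\begin{proof}
First let $n = 2$. Let $\lambda$ send the two generators to $2$ and $3$, and let $U$ be given by Proposition \ref{rigid}. If $<$ and $<^\phi$ lie in $U$, then $\lambda \circ \phi = \lambda$ by \eqref{natural}. As $\lambda$ is injective on the abelianization, $\phi$ acts trivially there. By Nielsen's theorem \cite[I.4]{LS}, such an automorphism of $F_2$ is inner.

Now let $n \ge 3$, and take $L$ and $B$ from Theorem \ref{convex}. By Lemma \ref{open}, the ordering $<_0$ has an open neighbourhood $V \subset V_L$ on which the eigenvalue is defined and satisfies
$$\lambda_<(v) > 3/2, \qquad 1/3 < \lambda_<(s) < 3 \quad \text{for every letter } s.$$
For an ordering in $V$, the convex subgroup $K$ does not contain $F'$. So $K \subset C_w$, where $w$ is dominant in $F'$. Since $z$ is central modulo $K$, we get $\lambda_<(z) = 1$, that is, $\lambda_<(u) = \lambda_<(v)$.

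Let $R \subset \Out(F)$ be the set of classes of those $\phi$ for which some ordering $<$ and its image $<^\phi$ both lie in $V$. We show that $R$ is finite.

For such a pair, $K$ and $\phi(K)$ are both convex for $<$, so one contains the other. By Lemma \ref{Q}, $\phi(K) = K$ and the class of $\phi$ lies in $\Gamma$. By Proposition \ref{twists} we may assume $\phi = \theta_{k,l} \circ \psi$, where $\psi$ belongs to a fixed finite set. It remains to bound $k$ and $l$ for each $\psi$.

Put $g = \psi^{-1}(t)$, so that $\phi(g) = v^ktu^l$. By \eqref{natural},
$$\lambda_<(v)^{k+l}\,\lambda_<(t) = \lambda_{<^\phi}(g).$$
The right side lies between $3^{-|g|}$ and $3^{|g|}$. This bounds $k+l$.

Next apply Theorem \ref{convex}(2) to $<^\phi$, with $N = B|g|$. Since $\phi(K) = K$, it says that
$$\phi(z)^{-N} \preceq \phi(g) \preceq \phi(z)^N$$
for the relation $\preceq$ belonging to $<$. In $Q$ we have $\phi(z) = z^{\pm1}$, and (3) forces the sign to be positive. In $Q$ we also have $tut^{-1} = zv$, so $\phi(g) = z^lh$, where $h = v^{k+l}t$. Applying (2) to $h$ and the ordering $<$, we obtain
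$$z^{l - B|h|} \preceq \phi(g) \preceq z^N, \qquad z^{-N} \preceq \phi(g) \preceq z^{l + B|h|}.$$
By (3), $|l| \le N + B|h|$. The length of $h$ is bounded because $k+l$ is. So $l$ and $k$ are bounded, and $R$ is finite.

The stabilizer of $<_0$ in $\Out(F)$ lies in $R$, so it is a finite group. As $F'$ is convex for $<_0$, this group preserves an ordering of $F/F'$. An order-preserving bijection of finite order is the identity, so the stabilizer acts trivially on $F/F'$. The kernel of $\Out(F) \to \mathrm{GL}_n(\Z)$ is torsion-free \cite{BT}. Hence the stabilizer is trivial.

Each nontrivial element of $R$ therefore moves $<_0$, and so moves some open neighbourhood of $<_0$ off itself. Let $U$ be the intersection of $V$ with these finitely many neighbourhoods.
\end{proof}

The translates of $U$ under $\Out(F_n)$ are pairwise disjoint. Their union is an invariant open set, equivariantly homeomorphic to $U \times \Out(F_n)$. This proves Theorem \ref{domain}. It also follows that distinct orderings in $U$ give non-isomorphic ordered groups, and that none of them is preserved by a non-inner automorphism.

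\begin{question}
Is the union of all open sets $U$ as in Theorem \ref{wander} dense in $\BO(F_n)$? Is every orbit of $\Aut(F_n)$ nowhere dense?
\end{question}

\begin{question}
Does Theorem \ref{domain} hold for the mapping class group of a closed orientable surface of genus at least two, acting on the bi-orderings of its fundamental group?
\end{question}

\section{Examples in ranks two and three}

In rank two the set $S$ can be written down. Let $F_2 = \langle a, b \rangle$, and put
$$w = aba^{-1}b^{-1}, \qquad x = (\cj{a}{w})\,w^{-2}, \qquad y = (\cj{b}{w})\,w^{-3}.$$
Consider the following thirteen inequalities, in which $s$ ranges over $a^{\pm1}, b^{\pm1}$:
$$1 < w, \qquad \cj{s}{w} < w^4,$$
$$1 < x, \qquad x^{-1} < y < x, \qquad \cj{s}{x} < x^7, \qquad x^5 < \cj{a}{x}.$$

They are consistent. Take $\tau$ and $\sigma$ from Lemma \ref{tau} for the homomorphisms $(a,b) \mapsto (2,3)$ and $(a,b) \mapsto (6,3)$. As $w$ normally generates $F_2'$, we may scale them so that $\tau(w) = \sigma(w) = 1$. Then $\tau(x) = \tau(y) = \sigma(y) = 0$ and $\sigma(x) = 4$. The lexicographic ordering built from $\tau$ and $\sigma$, as in the proof of Proposition \ref{rigid}, satisfies all thirteen.

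In any bi-ordering which satisfies them, $w$ is dominant in $F_2'$, and $x$ is dominant in the normal closure of $x$ and $y$. The first eigenvalue is at most $4$ at $a$, while the second is at least $5$. So $x, y \in C_w$, which means $\lambda_<(a) = 2$ and $\lambda_<(b) = 3$. Consequently, in a given bi-ordering of $F_2$, any two bases which satisfy these inequalities are conjugate.

In rank three, with $F_3 = \langle a, b, t \rangle$, one may take
\begin{align*}
e &= a^2b^2a^{-2}b^{-2}ab^{-1}a^{-1}b, \\
u &= a^3b^2a^{-2}b^{-2}ab^{-1}a^{-1}b, \\
v &= a^2b^3a^{-2}b^{-2}ab^{-1}a^{-1}b.
\end{align*}
The word $z = tut^{-1}v^{-1}$ then has length $28$. By Theorem \ref{convex}, the normal closure of its commutators with $a$, $b$ and $t$ is convex throughout a nonempty open set of bi-orderings of $F_3$.

\end{document}
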